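\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title[Cup length and critical points]{Cup length, asphericity and smooth maps with finitely many critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that cup products in $M^m$ obstruct smooth maps $M^m\to N^n$ with finitely many critical points, in every codimension. If such a map into a simply connected manifold is null-homotopic, then the cup length of $M$ is less than $2m/(n-1)$. For even-dimensional spheres the rational cup length is less than $m/(n-1)$, and we construct maps with one critical point showing that a refined form of this bound is asymptotically sharp. We also prove that if $M$ is aspherical and $n\geq 3$, then the target of any map with finitely many critical points is aspherical.
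\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $M^m$ and $N^n$ be closed connected smooth manifolds, where always $m\geq n\geq 2$. We write $\varphi(M,N)\in\{0,1,\dots,\infty\}$ for the least number of critical points that a smooth map $M\to N$ can have. The problem of deciding when this number is finite, and of computing it, goes back to Church and Timourian (see \cite{CT,F2}).

In small codimension isolated singularities are scarce, and much is known. Andrica and Funar \cite{AF} treated $m-n\leq 3$ outside a few exceptional dimensions. Funar, Pintea and Zhang \cite{FPZ} computed $\varphi$ for families of manifolds in dimensions $(4,3)$, $(8,5)$ and $(16,9)$. Funar classified the first two of these cases in \cite{F1}, and dealt with cone-like singularities for $m<2n$ in \cite{F2}.

For $m\geq 2n$ there are many local models, and Funar and Pintea \cite{FP} assembled them into closed examples. It is much less clear what could prevent a given pair of manifolds from having finite $\varphi$. The general obstructions that we know of in this range are of two kinds. The differential of the map must be onto away from a finite set. Also, the singular fibers have codimension $n$, so that the homotopy groups in degrees below about $n$ behave as in a fibration (see \cite[Lemma 2.2]{FPZ}, and \cite{PP} for necessary conditions and examples).

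We give here an obstruction of another kind, which involves the whole cohomology ring of $M$. For real functions, the Lusternik--Schnirelmann theorem says that long cup products force many critical points. For $n\geq 2$ they can force infinitely many. No hypothesis is made on the nature of the singularities.

A map into a simply connected manifold $N$ is called \emph{rationally trivial} if its composition with the rationalization $N\to N_{\Q}$ is null-homotopic. A map $f:M\to S^n$ which vanishes on $H^n(S^n;\Q)$ is rationally trivial if $n$ is odd, or if $H^{2n-1}(M;\Q)=0$.

\begin{theorem}\label{main}
Let $N^n$ be simply connected and let $f:M^m\to N^n$ be a rationally trivial smooth map with finitely many critical points. Suppose that a product of $r\geq1$ classes of positive degree is non-zero in $H^q(M;\Q)$. Then:
\begin{enumerate}
\item the algebra $H^*(N;\Q)$ is generated by one element;
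\item $(r+1)(n-1)\leq m+q-1$;
\item if $N=S^n$ and $n$ is even, then
\[ 2r\leq \left\lfloor\frac{m-1}{n-1}\right\rfloor+\left\lfloor\frac{q-1}{n-1}\right\rfloor ,\]
and in particular $r(n-1)<m$.
\end{enumerate}
\end{theorem}

In the opposite direction, a real function with few critical values gives rise to a map with a single critical point.

\begin{theorem}\label{exist}
Let $n$ be even and let $P$ be a compact connected manifold, possibly with boundary. Let $h:P\to[0,\infty)$ be a smooth function with finitely many critical points and $\ell$ critical values, such that $0$ is a regular value and $h^{-1}(0)=\partial P$. If $k\geq 2n(\ell+1)$, then there is a null-homotopic smooth map $\partial(P\times D^k)\to S^n$ with exactly one critical point.
\end{theorem}

The leading terms in the two theorems agree, as the next statement shows.

\begin{corollary}\label{threshold}
Let $n$ be even. Let $P$ be a closed connected manifold of dimension less than $n$ and of rational cup length $r$, which carries a Morse function with $r+1$ critical values. For instance, $P$ may be the torus $T^r$, the space $\CP^r$, or a product of $r$ spheres. Then
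\[\varphi(P\times S^k,S^n)=\begin{cases}\infty,&\text{if }\ 2n\leq k\leq 2r(n-1)-\dim P,\\ 1,&\text{if }\ k\geq 2n(r+2)-1.\end{cases}\]
\end{corollary}

Thus $\varphi(T^r\times S^k,S^n)$ drops from $\infty$ to $1$ when $k$ is about $2rn$, although all these manifolds are parallelizable and have the same homotopy groups below degree $2n$.

When the source is aspherical, no assumption on the homotopy class of the map or on $\pi_1(N)$ is needed.

\begin{theorem}\label{asph}
If $M$ is aspherical, $n\geq 3$ and $\varphi(M,N^n)$ is finite, then $N$ is aspherical.
\end{theorem}

In particular, every smooth map from a torus, or from a closed manifold of non-positive curvature, to a simply connected manifold of dimension $n\geq3$ has infinitely many critical points. Branched coverings $T^2\to S^2$ show that $n=2$ has to be excluded. Here is a sample of consequences for other sources.

\begin{corollary}\label{proj}
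\begin{enumerate}
\item If $M$ is a closed symplectic manifold, $n\geq 5$ is odd and $H^n(M;\Q)=0$, then $\varphi(M,S^n)=\infty$.
\item For $2k\geq n\geq 4$ we have $\varphi(\CP^k,S^n)=\infty$, with the single exception $\varphi(\CP^3,S^4)=0$.
\end{enumerate}
\end{corollary}

The proofs are organized as follows. In section \ref{lower} we try to lift families of paths from $N$ to $M$. A lift can only break down by running into a critical point, and it then provides a contraction inside $M$. Counting how often this can happen gives Proposition \ref{cover}, which holds for all maps with finitely many critical points. It implies the first two parts of Theorem \ref{main}, and Theorem \ref{asph}. The extra factor $2$ for even spheres comes from a trace computation for the monodromy, carried out in section \ref{even}. Theorem \ref{exist} is proved in section \ref{polygons} by means of the endpoint map on a space of spherical polygons. The corollaries are derived in section \ref{examples}.

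\begin{remark}
These results do not characterize all pairs with finite $\varphi$. The construction of section \ref{polygons} needs $n$ to be even, and we do not know whether part (2) of Theorem \ref{main} is asymptotically sharp for odd spheres. The values of $k$ between the two ranges in Corollary \ref{threshold} are left undecided.
\end{remark}

\section{A lower bound for the dimension of the source}\label{lower}

In this section and the next, $f:M\to N$ is a smooth map with finite critical set $C$. Put $B=f(C)$ and $V=f^{-1}(B)$. By Ehresmann's theorem $f$ is a locally trivial fibration over the connected manifold $N\setminus B$. Fix $y_0\in N\setminus B$ and set $F=f^{-1}(y_0)$, which is a non-empty closed manifold of dimension $m-n$. The homotopy fiber of $f$ is
\[H=\{(x,\gamma)\ ;\ x\in M,\ \gamma:[0,1]\to N,\ \gamma(0)=f(x),\ \gamma(1)=y_0\}.\]
It contains $F$, and the projection ${\rm pr}:H\to M$ is a fibration with fiber $\Omega N$. If $C$ is empty then $F\to H$ is a homotopy equivalence. The following is what remains of this fact in general.

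\begin{proposition}\label{cover}
Let $r\geq 0$, let $Y$ be a finite simplicial complex with $\dim Y<(r+1)(n-1)$, and let $\phi:Y\to H$ be a map. Then $Y$ has an open cover $O_0,O_1,\dots,O_r$ such that $\phi|_{O_0}$ is homotopic to a map into $F$, and ${\rm pr}\circ\phi|_{O_i}$ is null-homotopic for $1\leq i\leq r$.
\end{proposition}

For $r=0$ this is the general position argument used in \cite{FPZ}.

\begin{proof}
Write $\phi(y)=(g(y),\gamma_y)$. We embed $Y$ in a Euclidean space and call a map on $Y$ smooth if it extends smoothly to a neighborhood. We are free to change $\phi$ by a homotopy.

\begin{lemma}\label{generic}
We can assume that $g$ and $(y,t)\mapsto\gamma_y(t)$ are smooth, and that for each $y$ there are at most $r$ times $t\in[0,1]$ with $\gamma_y(t)\in B$.
\end{lemma}
\begin{proof}
First make $g$ smooth and transverse, on each open simplex, to the submanifolds $C$ and $V\setminus C$. This homotopy lifts to $H$. Then smooth the paths, keeping their ends fixed. The set $g^{-1}(V)$ is now a finite union of manifolds of dimension at most $\dim Y-n$. Let $Z$ stand for one of these manifolds or for an open simplex of $Y$.

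Choose disjoint charts centered at the points of $B$. For small $\lambda=(\lambda_0,\dots,\lambda_r)\in(\R^n)^{r+1}$, let $\psi_t$ be an isotopy of $N$ with $\psi_0=\psi_1={\rm id}$ which moves each point of $B$, in its chart, along the curve $t(1-t)\sum_i\lambda_it^i$. The values of this curve at $s\leq r+1$ distinct times in $(0,1)$ depend submersively on $\lambda$. Hence, for almost every $\lambda$, each set
\[\{(y,t_1,\dots,t_s)\ ;\ y\in Z,\ 0<t_1<\dots<t_s<1,\ \gamma_y(t_i)\in\psi_{t_i}(B)\text{ for all }i\}\]
is a manifold of dimension $\dim Z-s(n-1)$. This number is negative for $s=r+1$, and also for $s=r$ when $Z\subset g^{-1}(V)$. Replace $\gamma_y(t)$ by $\psi_t^{-1}(\gamma_y(t))$. The lemma follows, because $\gamma_y(1)\notin B$, and $\gamma_y(0)\in B$ only for $y\in g^{-1}(V)$.
\end{proof}

Fix a Riemannian metric on $M$. Let $c_y$ be the lift of $\gamma_y$ to $M\setminus C$ which starts at $g(y)$ and is orthogonal to the fibers. Put $\tau(y)=\infty$ if $c_y$ exists on all of $[0,1]$. Otherwise let $[0,\tau(y))$ be its maximal interval of existence, with $\tau(y)=0$ if $g(y)\in C$. Set also $c_y(t)=g(y)$ for $t<0$. By continuous dependence of solutions of differential equations, $\tau$ is lower semicontinuous and $c_y(t)$ is continuous on the set $\{t<\tau(y),\ t\leq1\}$.

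The set $O_0=\{\tau=\infty\}$ is open, and on it the homotopy $(c_y(t),\gamma_y|_{[t,1]})$ deforms $\phi$ into $F$.

If $\tau(y)$ is finite, then $c_y(t)$ approaches $C$ as $t\to\tau(y)$. In particular $\gamma_y(\tau(y))\in B$. Let $U$ be a union of disjoint open balls centered at the points of $C$. Outside the concentric balls of half the radius, the speeds of all the lifts have a common bound. So there is $\delta>0$, independent of $y$, such that
\begin{equation}\label{trap}
c_y(t)\in U\qquad\text{whenever }\ \tau(y)-2\delta<t<\tau(y)<\infty .
\end{equation}
For $y\notin O_0$ let $\nu(y)$ be the largest cardinality of a subset of $\gamma_y^{-1}(B)\cap[\tau(y),1]$ whose points are at mutual distance at least $\delta$. Then $1\leq\nu(y)\leq r$ by Lemma \ref{generic}. Put $Y_i=\{\nu=i\}$.

\begin{lemma}\label{jump}
Each $y\in Y_i$ has an open neighborhood $W_y\subset Y$ such that $\tau>\tau(y)-\delta$ on $W_y$, and $\tau<\tau(y)+\delta$ on $W_y\cap Y_i$.
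\end{lemma}
\begin{proof}
The first inequality holds near $y$ by semicontinuity. Suppose that $y_j\to y$, with $y_j\in Y_i$ and $\tau(y_j)\geq\tau(y)+\delta$. Each $\gamma_{y_j}$ meets $B$ at $i$ times in $[\tau(y)+\delta,1]$ which are at least $\delta$ apart. By passing to a limit, so does $\gamma_y$. Adding the time $\tau(y)$ we get $\nu(y)\geq i+1$, a contradiction.
\end{proof}

Fix $i\geq1$ and let $W$ be the union of the $W_y$, for $y\in Y_i$. Average the constants $\tau(y)-\delta$ by a partition of unity subordinate to this cover. The result is a continuous function $t:W\to(-\infty,1)$ with $t<\tau$ on $W$ and $t>\tau-2\delta$ on $Y_i$. The set
\[O_i=\{y\in W\ ;\ c_y(t(y))\in U\}\]
is open, and it contains $Y_i$ by \eqref{trap}. The lifts give a homotopy from $g|_{O_i}$ to a map into $U$. Since $M$ is connected, $g|_{O_i}$ is null-homotopic.
\end{proof}

\begin{corollary}\label{product}
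Assume that $N$ is simply connected. Let $z$ be a cohomology class of degree $e$ on $H$ which vanishes on $F$. Let $h_1,\dots,h_r$, where $r\geq0$, be classes on $M$ of positive degrees, with sum $q$. Arbitrary local coefficients are allowed. If $z\cup{\rm pr}^*(h_1\cdots h_r)\neq0$, then
\[e+q\geq(r+1)(n-1).\]
\end{corollary}
\begin{proof}
The space $\Omega N$, and therefore $H$, has the homotopy type of a complex with finite skeleta. So the product remains non-zero on some finite simplicial complex $Y$ of dimension $e+q$ mapping to $H$. If the inequality fails, Proposition \ref{cover} applies to $Y$. Then $z$ vanishes on $O_0$ and $h_i$ vanishes on $O_i$, so that their product vanishes on $Y$.
\end{proof}

The classes $z$ will be provided by the following observation of Serre \cite{Se}.

\begin{lemma}\label{serre}
Let $\K$ be a field and $Z$ a simply connected space with $H_j(Z;\K)=0$ for $j>n$. If $Z$ is not $\K$-acyclic, then for each $d\geq0$ there is $e$ with $d<e\leq d+n-1$ and $H_e(\Omega Z;\K)\neq0$.
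\end{lemma}
\begin{proof}
Let $n'\geq2$ be the top degree of $H_*(Z;\K)$, and let $i\leq d$ be maximal with $H_i(\Omega Z;\K)\neq0$. If there is no such $e$, the term $E^2_{n',i}\neq0$ survives in the spectral sequence of the path fibration. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (1) and (2)]
A null-homotopy of $M\to N_\Q$ defines a map $H\to\Omega N_\Q$ whose restriction to the fiber $\Omega N$ is a rational equivalence. By the Leray--Hirsch theorem,
\begin{equation}\label{LH}
H^*(H;\Q)\cong H^*(M;\Q)\otimes H^*(\Omega N;\Q)
\end{equation}
as $H^*(M;\Q)$-modules. By Lemma \ref{serre} there is $z\in H^e(H;\Q)$, non-zero on $\Omega N$, with $m-n<e\leq m-1$. It vanishes on $F$ because $e>\dim F$, and its product with any non-zero class from $M$ is non-zero. Corollary \ref{product} gives (2).

Suppose that $H^*(N;\Q)$ needs at least two generators, and let $N_0$ be the complement of an open disk containing $B$. A theorem of Halperin and Lemaire \cite[Th\'eor\`eme 5.1]{HL} states that $N_0\to N$ is then surjective on rational homotopy groups. Hence $\Omega N_0\to\Omega N$ is surjective on rational homology. Since $f$ is a fibration over $N_0$, the composition $\Omega N_0\to\Omega N\to H$ is homotopic to a map into $F$. The second arrow is injective on rational homology, so $H_j(\Omega N;\Q)=0$ for $j>m-n$. This contradicts Lemma \ref{serre}, and proves (1).
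\end{proof}

\begin{remark}
If $f$ is null-homotopic then $H\simeq M\times\Omega N$ over $M$. In that case the same proof gives (2) for coefficients in any field.
\end{remark}

\begin{proof}[Proof of Theorem \ref{asph}]
Assume first that $\pi_1(N)$ is infinite. Lift $f$ to a map $\widetilde M\to\widetilde N$ of universal covers. It is a fibration over the complement of a closed discrete set $\widetilde B$, and its fiber $\widetilde F$ is a manifold of dimension $m-n$. Since $\widetilde M$ is contractible, its homotopy fiber is $\Omega\widetilde N$. Thus $\Omega(\widetilde N\setminus\widetilde B)\to\Omega\widetilde N$ factors through $\widetilde F$ up to homotopy.

The open manifold $\widetilde N$ is homotopy equivalent to a complex of dimension less than $n$. By general position, the inclusion $\widetilde N\setminus\widetilde B\to\widetilde N$ has a right homotopy inverse. It follows that $\Omega\widetilde N$ has no homology above degree $m-n$. By Lemma \ref{serre}, $\widetilde N$ is acyclic over every field, and hence contractible.

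It remains to exclude the case where $\pi_1(N)$ is finite. After passing to finite covers, $N$ is simply connected. The map $f$ need not be rationally trivial, and we compensate for this by a choice of coefficients. Let $\K=\Z/2\Z$ and $\pi=\pi_1(M)$. Let $I\subset\K\pi$ be the augmentation ideal and $\beta\in H^1(M;I)$ the Berstein--\v Svarc class, that is, the class of the extension $0\to I\to\K\pi\to\K\to0$ (see \cite{DR}).

The group $H^i(M;\K\pi)=H^i_c(\widetilde M;\K)$ vanishes for $i\neq m$, and contains a non-zero class $\omega$ for $i=m$. In the exact sequences
\[0\to I^{\otimes(j+1)}\to\K\pi\otimes I^{\otimes j}\to I^{\otimes j}\to0\]
the middle terms are free $\K\pi$-modules. Put $A={\rm Hom}_\K(I^{\otimes m},\K\pi)$. By dimension shifting,
\[H^i(M;A)={\rm Ext}^i_{\K\pi}(I^{\otimes m},\K\pi)=H^{m+i}(M;\K\pi)=0\qquad\text{for } i>0,\]
and there is an element $a\in H^0(M;A)={\rm Hom}_{\K\pi}(I^{\otimes m},\K\pi)$ with $a_*(\beta^m)=\omega$.

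By Lemma \ref{serre} there is a non-zero $z_0\in H^e(\Omega N;\K)$ with $m-n<e\leq m-1$. The fibration $H\to M$ is induced from $N$, so $\pi$ acts trivially on $H^*(\Omega N;\K)$. Its Serre spectral sequence with coefficients in $A$ is therefore concentrated in column $0$, and $a\otimes z_0$ is represented by a class $z\in H^e(H;A)$. Under the evaluation $A\otimes I^{\otimes m}\to\K\pi$, the product $z\cup{\rm pr}^*\beta^m$ goes to a class represented by $\omega\otimes z_0$. This class is non-zero, because the spectral sequence with coefficients in $\K\pi$ is concentrated in column $m$. As $z$ vanishes on $F$, Corollary \ref{product} yields
\[(m+1)(n-1)\leq e+m\leq2m-1,\]
which is false for $n\geq3$.
\end{proof}

\section{Maps into spheres of even dimension}\label{even}

We now prove part (3) of Theorem \ref{main}. Thus $N=S^n$ with $n$ even, and $f$ is rationally trivial. Coefficients are rational unless stated otherwise. We can suppose that $M$ is orientable, since its cohomology injects into that of the orientation cover.

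Write $S^n$ as a union of two disks $D$ and $D'$ with common boundary $S^{n-1}$, where $B\subset{\rm int}(D)$ and $y_0\in S^{n-1}$. Put $X=f^{-1}(D)$. Then
\[M=X\cup(F\times D'),\qquad\partial X=F\times S^{n-1}.\]
Let $u$ be the orientation class of $S^{n-1}$. Define $\theta:H^j(X)\to H^{j-n+1}(F)$ by
\[\xi|_{\partial X}=\xi|_F\times1+\theta(\xi)\times u.\]
A class $w\in H^*(M)$ restricts to $w|_F\times 1$ on $\partial X$, and hence $\theta(w\xi)=w|_F\,\theta(\xi)$. Iterating a derivation of this kind is a classical way of studying fibrations with compact fiber over spheres (see \cite{Go,Se}). The next proposition makes it possible to do so in the presence of critical points.

\begin{proposition}\label{key}
Let $\psi,\xi\in H^*(X)$ satisfy $\psi|_F=0$ and $\xi|_F=\theta(\psi)$. Then $h\xi=0$ for every class $h\in H^*(M)$ of positive degree.
\end{proposition}

We need three lemmas.

\begin{lemma}\label{ladder}
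There are classes $z_k\in H^{k(n-1)}(X)$, for $k\geq0$, such that $z_0=1$ and $\theta(z_k)=z_{k-1}|_F$ for $k\geq 1$.
\end{lemma}
\begin{proof}
We use the same notation for paths in $S^n$ and for their images in $S^n_\Q$. A null-homotopy provides paths $\alpha_x$ in $S^n_\Q$ from $y_0$ to $f(x)$, for $x\in M$. Contractions of $D$ and $D'$ provide paths $\sigma_y$ and $\sigma'_y$ from $y$ to $y_0$ in the respective disks. Define $\zeta:X\to\Omega S^n_\Q$ by $\zeta(x)=\alpha_x\sigma_{f(x)}$.

For $(x,y)\in F\times D'$, the family of paths $\alpha_{(x,y)}$ is homotopic to the family $\alpha_x(\sigma'_y)^{-1}$, because $F\times D'$ deformation retracts onto $F$. Hence $\zeta|_{\partial X}$ is homotopic to $(x,y)\mapsto\zeta(x)\lambda(y)$, where $\lambda(y)=(\sigma'_y)^{-1}\sigma_y$. The map $\lambda:S^{n-1}\to\Omega S^n$ is adjoint to a map of degree $\pm1$. By \cite{BS}, the Pontryagin ring $H_*(\Omega S^n_\Q)$ is the polynomial ring on $t=\lambda_*[S^{n-1}]$. Take for $z_k$ the pull-back by $\zeta$ of the class dual to $t^k$, with a suitable sign.
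\end{proof}

For $b\in B$ let $U_b\subset{\rm int}(X)$ be a union of small closed balls centered at the critical points over $b$. We take all these balls disjoint and, by Sard's theorem, with $\partial U_b$ transverse to $f^{-1}(b)$. Choose disjoint disks $D_b\subset{\rm int}(D)$ around the points $b$, so small that
\begin{equation}\label{outer}
f:f^{-1}(D_b)\setminus{\rm int}(U_b)\to D_b
\end{equation}
is a trivial bundle of compact manifolds with boundary. Pick $y_b\in\partial D_b$ and put
\[F_b=f^{-1}(y_b),\qquad K_b=U_b\cap f^{-1}(D_b),\qquad L_b=U_b\cap F_b.\]
Let $\Gamma\subset D$ be a tree made of arcs joining $y_0$ to the points $y_b$, and otherwise missing the disks $D_b$.

\begin{lemma}\label{local}
The inclusions induce isomorphisms
\[\bigoplus_{b\in B}H_*(K_b,L_b)\cong H_*(X,f^{-1}(\Gamma))\cong H_*(X,F).\]
The same holds for the preimages of these spaces in any fibration over $X$. In particular, every class of positive degree on $X$ annihilates $H^*(X,F)$.
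\end{lemma}
\begin{proof}
The space $f^{-1}(\Gamma)$ deformation retracts onto $F$, and $X$ deformation retracts onto $f^{-1}(\Gamma\cup\bigcup_b D_b)$. By excision we are reduced to the pairs $(f^{-1}(D_b),F_b)$. The union of $F_b$ with the total space of \eqref{outer} deformation retracts onto $F_b$, and its intersection with $K_b$ deformation retracts onto $L_b$. So that total space can be excised as well. These steps remain valid in any fibration over $X$. Finally, a class of positive degree vanishes on $U_b$, hence on $K_b$.
\end{proof}

Choose a class in $H^{n-1}(X;\Z)$ whose rational image is $cz_1$, with $c$ a non-zero integer. Its restriction to $\partial X$ is the sum of a class coming from $F$ and of $1\times cu$. It classifies a principal bundle $\widehat X\to X$ whose structure group $G$ is a topological abelian group of type $K(\Z,n-2)$. For $Y\subset X$ we denote by $\widehat Y$ the preimage of $Y$. Its homology is a module over the Pontryagin ring $\Lambda=H_*(G)$. Here the parity of $n$ comes in: for $n\geq4$ we have $\Lambda=\Q[s]$ with $s$ of degree $n-2$, and for $n=2$ we have $G=\Z$ and $\Lambda=\Q[s,s^{-1}]$.

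\begin{lemma}\label{trace}
The vector space $H_*(\widehat F)$ is finite dimensional.
\end{lemma}
\begin{proof}
Since $F$ is a finite complex and $\Lambda$ is a principal ideal domain, $H_*(\widehat F)$ is a finitely generated $\Lambda$-module. We have to show that its rank $\rho$ is zero.

Suppose that $n\geq4$. A bundle over $S^{n-1}$ has a Wang homomorphism, which is a natural endomorphism of degree $n-2$ of the homology of the fiber. Let $T$ and $T_b$ be the Wang homomorphisms of $\widehat X$ over $\partial D$ and over $\partial D_b$. They are $\Lambda$-linear. They are the values on $[\partial D]$ and $[\partial D_b]$ of the differential $d^{n-1}$ in the spectral sequence over the simply connected space $D\setminus\bigcup_b{\rm int}(D_b)$. Thus, once the homologies of the fibers are identified,
\[T=\sum_{b\in B}T_b.\]

The bundle over $\partial D$ is associated, through the action of $G$ on $\widehat F$, to the principal $G$-bundle over $S^{n-1}$ of class $cu$. Therefore $T$ is multiplication by $\pm cs$.

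On the other hand $T_b$ acts on the exact sequence
\begin{equation}\label{seq}
H_*(\widehat{F'_b})\to H_*(\widehat F_b)\to H_*(L_b,\partial L_b)\otimes\Lambda,
\end{equation}
where $F'_b=F_b\setminus{\rm int}(U_b)$, and where we used a trivialization of $\widehat X$ over $U_b$. It is zero on the left term, because the corresponding bundle extends over $D_b$. On the right term it has the form $T_b'\otimes1$, because the corresponding bundle lies entirely over $U_b$. The endomorphism $T_b'$ of $H_*(L_b,\partial L_b)$ raises degrees, so it is nilpotent. Hence $T_b$ is nilpotent. Taking traces over the field $\Q(s)$ we find $cs\rho=0$.

For $n=2$ we use the monodromies in place of the Wang homomorphisms. The monodromy around $\partial D$ is multiplication by $s^{\pm c}$, and it is a product of conjugates of the monodromies around the circles $\partial D_b$. Each of the latter acts as the identity on the left term of \eqref{seq}, and by a rational matrix on the right term. Its eigenvalues on $H_*(\widehat F_b)\otimes_\Lambda\Q(s)$ are thus algebraic over $\Q$. Taking determinants, we see that $s^{c\rho}$ is algebraic over $\Q$. Again $\rho=0$.
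\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{local} the product $h\xi$ depends only on $\xi|_F$. It is therefore enough to find one extension of $\theta(\psi)$ to $X$ which is annihilated by $h$.

Let $W$ be a point if the degree of $h$ is even, and a circle if it is odd. Let $\eta\in H^{2i}(X\times W)$ be the product of $h$ with the orientation class of $W$. After rescaling, $\eta$ comes from an integral class, which induces a fibration $p:E\to X\times W$ with fiber $K(\Z,2i-1)$. This fiber has the rational homology of $S^{2i-1}$. So there are Gysin sequences, in which the image of integration along the fiber $p_!$ is the kernel of multiplication by $\eta$. For $Y\subset X$ let $E_Y=p^{-1}(Y\times W)$, and let $\widehat E_Y$ be its pull-back to $\widehat Y\times W$.

The space $E_{\partial X}$ fibers over $S^{n-1}$ with fiber $E_F$. The Wang isomorphism followed by the inclusion gives a map
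\[\chi:H_j(E_F)\cong H_{j+n-1}(E_{\partial X},E_F)\to H_{j+n-1}(E_X,E_F).\]
In the same way we get a $\Lambda$-linear map $\widehat\chi:H_*(\widehat E_F)\to H_*(\widehat E_X,\widehat E_F)$.

By Lemma \ref{trace} and the Gysin sequence, $H_*(\widehat E_F)$ is finite dimensional, so it is a torsion $\Lambda$-module. By Lemma \ref{local} and the triviality of $\widehat X$ over the sets $U_b$, we have
\[H_*(\widehat E_X,\widehat E_F)\cong H_*(E_X,E_F)\otimes\Lambda .\]
This module is free, and hence $\widehat\chi=0$. It also projects onto $H_*(E_X,E_F)$. By naturality, $\chi$ vanishes on the image of the boundary map $H_{*+1}(E_X,E_F)\to H_*(E_F)$. Dually, every class in the image of
\[\chi^*:H^*(E_X,E_F)\to H^{*-n+1}(E_F)\]
extends to $E_X$.

Lift $\psi$ to a class of $H^*(X,F)$, denoted by the same letter. By Lemma \ref{local} we have $\eta\cup(\psi\times1)=0$, so that $\psi\times1=p_!\psi'$ for some $\psi'\in H^*(E_X,E_F)$. Extend $\chi^*\psi'$ to a class $\xi'\in H^*(E_X)$. The Wang isomorphism is composed of restrictions, their inverses, and a cup product with a class from the base sphere, so it commutes with $p_!$ up to sign. Consequently $p_!\xi'$ restricts to $\pm\theta(\psi)\times1$ on $F\times W$. Moreover $\eta\cup p_!\xi'=0$. The restriction of $\pm p_!\xi'$ to $X\times\{{\rm point}\}$ is the required extension.
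\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (3)]
For $k\geq0$ consider the ideal
\[J_k=\{w\in H^*(M)\ ;\ (wz_k)|_F=0\}.\]
Let $w\in J_k$ with $k\geq1$, and let $h\in H^*(M)$ have positive degree. Proposition \ref{key}, applied to $\psi=wz_k$ and $\xi=wz_{k-1}$, shows that $hwz_{k-1}=0$ on $X$. We use this directly for $k=1$, and apply $\theta$ to it for $k\geq 2$. We obtain
\begin{equation}\label{step}
(hJ_1)|_X=0,\qquad hJ_k\subset J_{k-2}\quad(k\geq2).
\end{equation}

Let $h_1\cdots h_r\in H^q(M)$ be the given non-zero product. By Poincar\'e duality there is $w\in H^{m-q}(M)$ with $h_1\cdots h_rw\neq0$. Since $F$ has dimension $m-n$, we have
\[1\in J_k\ \text{ for }\ k\geq\left\lfloor\frac{m-1}{n-1}\right\rfloor,\qquad w\in J_{k'}\ \text{ for }\ k'\geq\left\lfloor\frac{q-1}{n-1}\right\rfloor.\]
If the inequality in (3) fails, we can choose such $k$ and $k'$ with $k+k'=2r-1$. Then one of the two classes $1$ and $w$ lies in $J_{2a+1}$ and the other lies in $J_{2a'}$, where $a+a'=r-1$.

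Multiply the first by $h_1\cdots h_{a+1}$. By \eqref{step} the result vanishes on $X$. Multiply the second by the remaining $a'$ classes $h_i$. The result lies in $J_0$, so it vanishes on $F\times D'$. As these two subsets cover $M$, we get $h_1\cdots h_rw=0$, a contradiction.
\end{proof}

\section{Spherical polygons}\label{polygons}

We prove Theorem \ref{exist} in two steps. The first one uses broken geodesics, as in the Morse theory of loop spaces \cite{Mi}.

\begin{proposition}\label{disk}
Under the hypotheses of Theorem \ref{exist}, put $M=\partial(P\times D^k)$. There is a null-homotopic smooth map $f:M\to S^n$ whose critical points all lie in a smoothly embedded closed $n$-disk $\Delta\subset M$ on which $f$ is constant.
\end{proposition}
\begin{proof}
Regard $S^n$ as the unit sphere of $\R\oplus\R^n$, with pole $o=(1,0)$, and set $p=2\ell+2$. Let $\mathcal P$ be the manifold of polygonal lines $a=(a_0,\dots,a_p)$ in $S^n$ with $a_0=o$ and $a_i\neq-a_{i-1}$ for all $i$. Let $\alpha_i\in[0,\pi)$ be the distance from $a_{i-1}$ to $a_i$, and put
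\[\rho(a)=\sum_{i=1}^p\tan^2(\alpha_i/2).\]
Stereographic projection from $-a_{i-1}$ sends $a_i$ to a vector of $T_{a_{i-1}}S^n$ of length $\tan(\alpha_i/2)$. Parallel transport of these vectors back to $o$, along the polygon, gives a diffeomorphism $\mathcal P\to\R^{pn}$ under which $\rho$ becomes the square of the norm.

After composing $h$ with a diffeomorphism of $[0,\infty)$, we can assume that its critical values are the numbers $p\tan^2(\pi j/p)$, for $1\leq j\leq\ell$. Since $k\geq pn$, we can identify $M$ with the regular hypersurface
\[\{(x,a,z)\in P\times\mathcal P\times\R^{k-pn}\ ;\ \rho(a)+|z|^2=h(x)\}.\]
Define $f(x,a,z)=a_p$. This map factors through $\mathcal P$, so it is null-homotopic.

\begin{lemma}\label{spheres}
The critical set of $f$ consists of one $(n-1)$-sphere $\Sigma_x$ for each critical point $x$ of $h$. If $h(x)=p\tan^2(\pi j/p)$, then $\Sigma_x$ is the set of points $(x,a(v),0)$, where $v$ is a unit vector of $\R^n$ and
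\[a_i(v)=\cos(2\pi ij/p)\,o+\sin(2\pi ij/p)\,v.\]
In particular $f(\Sigma_x)=\{o\}$.
\end{lemma}
\begin{proof}
The map $a_p$ is a submersion on the ambient product. So a point of $M$ is critical for $f$ exactly when the derivatives of $\rho(a)+|z|^2-h(x)$ with respect to $x$, $z$ and $a_1,\dots,a_{p-1}$ vanish. The first two conditions say that $x$ is critical for $h$ and that $z=0$. The derivative of $\tan^2(\alpha/2)$ vanishes at $0$ and is strictly increasing on $[0,\pi)$. Since $\rho(a)>0$, the remaining conditions say that all sides have the same length, and that the two sides at each interior vertex leave it in opposite directions. Thus $a$ is a geodesic cut into $p$ equal parts. Their length is $2\pi j/p$, because $\rho(a)=h(x)$.
\end{proof}

Let $\Pi\subset M$ be the set of points whose polygon retraces itself, meaning that $a_{p-i}=a_i$ for all $i$. It lies in $f^{-1}(o)$. It contains no critical point, since $a_{p-1}(v)\neq a_1(v)$. Such a polygon is determined by its first half, so $\Pi$ is diffeomorphic to $\partial(P\times D^{k-pn/2})$. In particular $\Pi$ is connected, and its part $\Pi_x$ over an interior point $x\in P$ is a sphere of dimension at least $2n-1$. Let $R$ be the component of $f^{-1}(o)\setminus\bigcup_x\Sigma_x$ which contains $\Pi$. This is a manifold of dimension at least $3n-1\geq2n+1$.

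\begin{lemma}\label{collar}
For each $\Sigma_x$ there is a smooth embedding $S^{n-1}\times[-1,1]\to M$ which sends $S^{n-1}\times\{0\}$ onto $\Sigma_x$ and its complement into $R$. The two boundary spheres are null-homotopic in $R$.
\end{lemma}
\begin{proof}
Since $n$ is even we can identify $\R^n$ with $\mathbb C^{n/2}$. Let $Q_t$ be the isometry of $S^n$ which fixes $\pm o$ and acts on $\mathbb C^{n/2}$ as the scalar rotation of angle $t$. The middle vertex $a_{p/2}(v)$ is $\pm o$, so we can rotate the second half of the polygon without changing $\rho$ or the endpoint. For $|t|\leq\pi$ put
\[A(v,t)=\bigl(x,\ (a_0,\dots,a_{p/2},Q_ta_{p/2+1},\dots,Q_ta_p),\ 0\bigr)\in f^{-1}(o),\]
where $a_i=a_i(v)$. For $t\neq0$ this polygon has a corner at its middle vertex, so $A(v,t)$ is a regular point. The vertices of index $1$ and $p/2+1$ determine $v$ and $Q_tv$ smoothly, and hence $A$ is an embedding for $|t|\leq1$.

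Finally $Q_{\pm\pi}a_{p-i}(v)=a_i(v)$, so that $A(v,\pm\pi)\in\Pi_x$. Thus $A(v,t)\in R$ for $t\neq0$, and both boundary spheres are homotopic in $R$ to maps $S^{n-1}\to\Pi_x$. These are null-homotopic, because $\Pi_x$ is a sphere of larger dimension.
\end{proof}

In the interior of $D^n$ take disjoint small disks, one for each $\Sigma_x$, and thin disjoint annular neighborhoods of their boundaries. Map these annuli into $M$ by the embeddings of Lemma \ref{collar}. Their images are disjoint, as they lie over different points of $P$. All the boundary spheres are null-homotopic in the connected manifold $R$, so the map extends over the rest of $D^n$ with values in $R$. Since $\dim R\geq2n+1$, Whitney's general position theorem allows us to perturb it within $R$, keeping it fixed near the middle spheres of the annuli, to a smooth embedding $D^n\to M$. Its image is the disk $\Delta$.
\end{proof}

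The second step is to shrink $\Delta$ to a point. Merging critical points inside a level set is an idea of Takens \cite{Ta} for real functions, and smoothing by a flat function is used in the same way in \cite{AF,FPZ}.

\begin{proof}[Proof of Theorem \ref{exist}]
Choose a chart $\R^m=\R^n\times\R^{m-n}$ of $M$ in which $\Delta$ is the unit disk of $\R^n\times\{0\}$. Let $\mu:[0,\infty)\to[1,\infty)$ be a diffeomorphism with $\mu(t)=t$ for $t\geq2$. For a unit vector $v=(v',v'')\in\R^n\times\R^{m-n}$ and $t\geq0$, put
\[\Phi(v,t)=(\mu(t)v',tv'').\]
This map is smooth and sends $S^{m-1}\times\{0\}$ onto $\Delta$. For $t>0$ it parametrizes ellipsoids whose semi-axes have positive derivatives in $t$. It is therefore a diffeomorphism from $S^{m-1}\times(0,\infty)$ onto $\R^m\setminus\Delta$.

Let $\lambda:[0,\infty)\to[0,\infty)$ be smooth and vanish to infinite order at $0$, with $\lambda'(s)>0$ for $s>0$ and $\lambda(s)=s$ for $s\geq2$. Define
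\[g(sv)=f(\Phi(v,\lambda(s)))\]
in the chart, and $g=f$ outside the ball of radius $2$. Away from the origin, $g$ is a submersion.

In a chart of $S^n$ centered at $o$ we can write $f(\Phi(v,t))=t\,w(v,t)$ for small $t$, with $w$ smooth, because $f(\Delta)=\{o\}$. Thus $g(sv)=\lambda(s)w(v,\lambda(s))$. Each derivative of $g$ is bounded near the origin by a finite sum of terms ${\rm const}\cdot s^{-i}|\lambda^{(j)}(s)|$, and these tend to zero with $s$. So $g$ is smooth, and the origin is its only critical point.

Lastly $f=g\circ\kappa$, where the continuous map $\kappa:M\to M$ collapses $\Delta$ to the origin, preserves the ball of radius $2$ and is the identity outside it. Since $\kappa$ is homotopic to the identity, $g$ is null-homotopic.
\end{proof}

\begin{remark}
The construction also applies when $N^n$ is a complex or quaternionic projective space or the Cayley plane, for $k\geq(4\ell+2)n$. Scale $N$ so that its geodesics close up at length $2\pi$. Use polygons with sides shorter than the injectivity radius $\pi$, and rescaled normal coordinates in place of stereographic ones. Take $p=4\ell+2$ and $j=2,4,\dots,2\ell$, so that the middle vertex is $o$. The isotropy group of $o$ contains a circle $Q_t$ acting on $T_oN$ by the scalars of a complex structure, and the rest of the proof is unchanged. For example, $S^{95}$ maps to the Cayley plane with one critical point. In particular, part (1) of Theorem \ref{main} cannot be improved to say that $N$ is a rational homology sphere.
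\end{remark}

\section{Examples with $\varphi=1$ and with $\varphi=\infty$}\label{examples}

\begin{proof}[Proof of Corollary \ref{threshold}]
In both ranges $k\geq2n$, so $M=P\times S^k$ has no rational cohomology in degrees $n$ and $2n-1$. Every map $M\to S^n$ is therefore rationally trivial. Suppose that one of them has finitely many critical points and that $r\geq 1$. Part (3) of Theorem \ref{main}, with $q\leq\dim P<n$, gives $2r(n-1)\leq k+\dim P-1$. This settles the first range.

In the second range, Theorem \ref{exist} applied to $\partial(P\times D^{k+1})$ gives $\varphi\leq1$. A rationally trivial map cannot be a fibration, since by \eqref{LH} its homotopy fiber has cohomology in infinitely many degrees. Thus $\varphi=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{proj}]
Let $M^{2k}$ be symplectic, so that we can take $r=k$ and $q=m=2k$ in Theorem \ref{main}. The inequality in (2) fails for $n\geq5$, and the one in (3) fails for $n=4$. Hence for $n\geq4$ a map $M\to S^n$ with finitely many critical points is never rationally trivial. This proves the first assertion.

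Let now $f:\CP^k\to S^n$ have finitely many critical points, with $n\geq4$. Let $w$ generate $H^2(\CP^k;\Z)$ and let $u$ generate $H^n(S^n;\Z)$. Since $f$ is not rationally trivial and $\CP^k$ has no cohomology in odd degrees, we have $n=2j$, and $f^*u$ is a non-zero multiple of $w^j$. From $u^2=0$ we get $k\leq2j-1$.

The projection $H\to\CP^k$ is $(n-1)$-connected, so $w^{j-1}$ is non-zero on $H$ modulo every prime. By Corollary \ref{product} with $r=0$, it is non-zero on $F$ modulo every prime. Therefore $2k-2j\geq2j-2$, and so $k=2j-1$. The fiber $F$ is connected, because $M\setminus V$ is connected and $S^n\setminus B$ is simply connected. It follows that $w^{j-1}$ takes the value $\pm1$ on $[F]$. As $f^*u$ is Poincar\'e dual to $F$, we obtain $f^*u=\pm w^j$.

All Steenrod operations of positive degree must then vanish on $w^j$. The formula $Sq^{2i}w^j=\binom ji w^{j+i}$, for $0<i<j$, shows that $j$ is a power of $2$. If $j\geq3$, the formula $P^1w^j=jw^{j+2}$ modulo $3$ shows that $3$ divides $j$, which is absurd. So $j=2$ and $k=3$. In this last case the twistor fibration $\CP^3\to S^4$ has no critical points.
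\end{proof}

\end{document}
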